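\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\ar}{\mathsf{ar}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Plant}{\mathsf{Plant}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The distance between hidden Markov trees]{The total variation distance
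between hidden Markov trees is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The total variation distance between two labelled Markov chains can be
approximated to any precision, and it is decidable whether it equals one. We show
that both statements fail for finite-state systems which generate infinite trees
instead of infinite words. For every $\varepsilon>0$ there is a fixed hidden
Markov model on the binary tree for which no algorithm separates the models at
distance at most $\varepsilon$ from those at distance one. It follows that the
distance cannot be approximated within any error below $1/2$, and that mutual
singularity and absolute continuity are undecidable. The proof encodes a
computation in the second moment of a likelihood ratio on finite words, and then
amplifies an arbitrarily small excess in this moment by a branching construction
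whose second-moment recursion is placed exactly at a tangency.
\end{abstract}

\maketitle

\section{Introduction}

A natural way to compare two probabilistic systems is to ask by how much they can
disagree on the probability of an observable property. The answer is their
\emph{total variation distance}. It bounds the error made when one system is
verified in place of the other, and it determines the error of the best test
which tells them apart from a single execution. For labelled Markov chains, whose
executions are infinite words, Chen and Kiefer \cite{CK14} proved that this
distance can be approximated to any precision, and that one can decide in
polynomial time whether it equals $1$. Exact comparison with a threshold is
undecidable \cite{Kie18}, but this is no obstacle to numerical computation.

Many systems produce trees rather than words. Examples are programs which spawn
threads, modelled as branching processes \cite{CDK12}, and the hidden Markov tree
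models of signal processing \cite{CNB98}. A good part of the algorithmic theory
extends to this setting. Equality of the generated measures reduces to
equivalence of weighted tree automata, which is decidable \cite{Sei90}, and the
probability that a random infinite tree satisfies a monadic second-order sentence
is computable \cite{NPS23}. This leaves the question of whether the
\emph{distance} between two finite-state models of random infinite trees can be
computed, or at least compared with $1$. To our knowledge, neither question has
been answered before.

We give a negative answer to both. For each rational $\varepsilon>0$, we construct
one model $\B$ on the $\{0,1\}$-labelled binary tree, and for each two-counter
machine $M$ a model $\A_M$, with the following property (Theorem~\ref{thm:main}).
If $M$ does not halt, then $\A_M$ and $\B$ have the same null sets and are at
distance at most $\varepsilon$. If $M$ halts, then they are mutually singular, and
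so are at distance $1$. No error bound below the trivial $1/2$ can therefore be
guaranteed by an algorithm.

The proof has three steps:
\begin{itemize}
\item We first work with finite words. We define distributions $p$ and $q$,
generated by finite-state systems, such that the second moment of the likelihood
ratio $dp/dq$ \emph{equals} a prescribed rational number if $M$ does not halt, and
exceeds it otherwise. Each candidate run of $M$ contributes an iterated finite
difference of a fixed rational function. This difference is zero when the run
contains an error, and is positive when it does not.
\item The excess obtained in this way has no computable lower bound. To amplify
it, we attach an independent sample from $q$ to every node of a regular tree, and
compare this with the model in which the samples on a hidden random subtree come
from $p$. The second moments of the finite-depth likelihood ratios satisfy a
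closed polynomial recursion. We choose the parameters so that, when $M$ does not
halt, the graph of this recursion touches the diagonal. Any excess, however small,
then removes the fixed point, and the second moments diverge.
\item A large second moment does not by itself imply a large distance. We show
that, for a tree of sufficiently large degree, the fourth moment stays bounded
until the second has grown by a fixed amount. This yields a constant gap in the
Hellinger affinity. Planting a single hidden path in a binary tree then turns the
gap into mutual singularity.
\end{itemize}

The result is of a different kind from the known negative results about
probabilistic automata. The threshold problem of \cite{Kie18} concerns a number
which can be approximated. The inapproximability of the value of a probabilistic
automaton \cite{CL89,MHC03} concerns a supremum over input words, so that a single
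long word can determine the answer. Here both systems are purely random, and the
word describing a halting run has a tiny probability. It is the branching which
makes such a word matter.

Section~\ref{sec:prelim} defines the models and collects the facts about measures
that we need. Section~\ref{sec:words} carries out the encoding on finite words.
Section~\ref{sec:plant} studies planted subtrees and proves the amplification
result. Section~\ref{sec:main} combines the two and draws consequences, and
Section~\ref{sec:concl} lists some questions which remain.

\subsection*{Related Work}
Hardness results for distances between hidden Markov models on words go back to
\cite{LP02,CMR07}; the closest results to ours are those of \cite{CK14,Kie18}.
Computable bounds on divergences between hidden Markov trees of finite depth are
given in \cite{Do03}. Our treatment of zero tests adapts an idea of Boiret,
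Pi\'orkowski and Schmude \cite{BPS18}, also used in \cite{XS26}: a false claim
that a counter is zero is punished by a product with one factor for each nonzero
value that the counter might have. The passage from integer matrices to
probabilistic automata is due to Turakainen \cite{Tur69}. Likelihood ratios for a
planted path are multiplicative cascades \cite{KP76}, and the associated detection
problem is studied in \cite{ACHZ08}. Moment recursions and large-degree expansions
are familiar from the reconstruction problem on trees, see
e.g.~\cite{EKPS00,Sly11}, and the use of the Hellinger affinity to prove
singularity goes back to Kakutani \cite{Kak48}. Apart from the undecidability of
halting and textbook measure theory, our proofs are self-contained.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Trees and Generators}

A \emph{ranked alphabet} is a finite set $\Lambda$ in which each symbol $\lambda$
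has an arity $\ar(\lambda)\in\mathbb N$. A \emph{tree} over $\Lambda$ is a finite
or infinite ordered tree with labels in $\Lambda$, in which a node labelled
$\lambda$ has $\ar(\lambda)$ children. The set $\Tr(\Lambda)$ of all trees is a
compact metrisable space. We write $\F_n$ for the finite algebra of events
determined by the nodes of depth less than $n$. The algebras $\F_n$ generate the
Borel $\sigma$-algebra of $\Tr(\Lambda)$.

\begin{defi}[Generator]
A \emph{generator} $\A$ over $\Lambda$ consists of a finite set $C$ of states, an
initial state, and, for each $c\in C$, a probability distribution with rational
values on the tuples $(\lambda,c_1,\ldots,c_{\ar(\lambda)})$, where
$\lambda\in\Lambda$ and $c_i\in C$.
\end{defi}

A generator builds a tree from the root downwards, starting in its initial state.
A node in state $c$ draws a tuple from the distribution of $c$, independently of
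all other draws. It receives the label $\lambda$, and its children receive the
states $c_1,\ldots,c_{\ar(\lambda)}$. The states are then erased. We write
$\mu_\A$ for the resulting probability measure on $\Tr(\Lambda)$. Its values on
$\F_n$ are rational and can be computed from $\A$ and $n$.

\begin{exa}
If all symbols are unary, generators are labelled Markov chains on infinite words.
Nullary symbols allow such a chain to stop. If $\Lambda=\{0,1\}$ and both symbols
are binary, a generator defines a random labelling of the full binary tree. We
call a generator of the latter kind a \emph{binary hidden Markov tree}.
\end{exa}

It is convenient to use large arities in the constructions. The next lemma shows
that they can be removed at the end.

\begin{lem}
\label{lem:binary}
For each $\Lambda$ there is a continuous injection $\iota$ of $\Tr(\Lambda)$ into
the space of $\{0,1\}$-labelled full binary trees, such that from any generator
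$\A$ over $\Lambda$ one can compute a binary hidden Markov tree whose measure is
the image of $\mu_\A$ under $\iota$.
\end{lem}
\begin{proof}
Choose $h$ such that $2^h-1$ is at least $|\Lambda|$ and at least every arity.
Assign to the symbols of $\Lambda$ distinct nodes of the complete binary tree with
$h$ levels, which we call a block. Encode $\lambda(t_1,\ldots,t_k)$ by a block
with label $1$ at the node assigned to $\lambda$ and label $0$ elsewhere. Of the
$2^h$ subtrees below the block, the first $k$ encode $t_1,\ldots,t_k$, and the
others are labelled $0$ throughout. This map is continuous and injective. The new
generator draws a tuple of $\A$ at the root of each block, and passes it through
the block in its state, along with the current position. One further state
produces the all-zero tree.
\end{proof}

By compactness, $\iota$ is a homeomorphism onto a closed set. It therefore
preserves all the quantities and relations between measures defined next.

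\subsection{Comparing Measures}

Let $\mu$ and $\nu$ be probability measures on the same space. We write
$\mu\ll\nu$ for absolute continuity, $\mu\sim\nu$ when both $\mu\ll\nu$ and
$\nu\ll\mu$, and $\mu\perp\nu$ for mutual singularity.

\begin{defi}
The \emph{total variation distance}, the \emph{Hellinger affinity} and, when
$\mu\ll\nu$, the \emph{second moment} of the pair $(\mu,\nu)$ are given by
\[
\dist(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|,\qquad
\rho(\mu,\nu)=\int\sqrt{\frac{d\mu}{d\kappa}\frac{d\nu}{d\kappa}}\,d\kappa,\qquad
\m(\mu,\nu)=\int\Bigl(\frac{d\mu}{d\nu}\Bigr)^{2}d\nu .
\]
Here $E$ ranges over measurable sets, and $\kappa$ is any finite measure
dominating $\mu$ and $\nu$.
\end{defi}

Thus $\m(\mu,\nu)-1$ is the $\chi^2$-divergence. For generators we write
$\dist(\A,\B)$ for $\dist(\mu_\A,\mu_\B)$, and $\dist_n(\A,\B)$ for the distance
between the restrictions of these measures to $\F_n$.

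\begin{rem}
\label{rem:facts}
We use the following standard facts.
\begin{enumerate}
\item\label{f1} If $\mu\ll\nu$, then
$\dist(\mu,\nu)\le\frac12\sqrt{\m(\mu,\nu)-1}$, by the Cauchy--Schwarz inequality.
\item\label{f2} The conditions $\mu\perp\nu$, $\rho(\mu,\nu)=0$ and
$\dist(\mu,\nu)=1$ are equivalent.
\item\label{f3} The affinity is multiplicative on product measures, and it does
not decrease when both measures are restricted to a smaller $\sigma$-algebra.
\item\label{f4} Let $(\G_n)$ be a filtration which generates the $\sigma$-algebra,
and suppose that $\mu$ has a density $L_n$ with respect to $\nu$ on each $\G_n$.
If $\sup_n\E_\nu L_n^2<\infty$, then $L_n$ converges $\nu$-almost surely and in
$L^2(\nu)$, and its limit is a density of $\mu$. This is the martingale
convergence theorem.
\item\label{f5} The sequence $\dist_n(\A,\B)$ is non-decreasing and converges to
$\dist(\A,\B)$, since every Borel set can be approximated in $(\mu_\A+\mu_\B)$-measure
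by sets from $\bigcup_n\F_n$.
\end{enumerate}
\end{rem}

The distance is thus the limit of a computable non-decreasing sequence of
rationals. What is at issue is whether it can be bounded from above.

\subsection{Counter Machines}

Let $I=\{\inc_i,\dec_i,\zero_i\mid i=1,2\}$ be the set of \emph{instructions}.
For $\pi=\pi_1\cdots\pi_T\in I^*$, let $c_i^j\in\mathbb Z$ be the number of
occurrences of $\inc_i$ minus the number of occurrences of $\dec_i$ in
$\pi_1\cdots\pi_j$. We call $\pi$ \emph{valid} if $c_i^{j-1}\ge1$ whenever
$\pi_j=\dec_i$, and $c_i^j=0$ whenever $\pi_j=\zero_i$. We call $\pi$
\emph{closed} if it ends in $\zero_1\zero_2$.

A \emph{two-counter machine} $M$ is a finite automaton over $I$. It \emph{halts}
if its language $R_M$ contains a valid word. Halting is undecidable \cite{Min67}.
A machine can empty and test both counters before it stops, so we assume
throughout that every word in $R_M$ is closed.

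\section{Encoding Halting in a Second Moment}
\label{sec:words}

This section concerns distributions on finite words. Its aim is
Proposition~\ref{prop:words}, in which halting is expressed as a strict inequality
between a second moment and a given rational number. It is essential for what
follows that non-halting gives exact equality.

We begin by associating an integer with each instruction of a closed word, in such
a way that an error shows up as a zero.

\begin{defi}[Margins]
The \emph{margins} $a_1,\ldots,a_T$ of a closed word $\pi$ of length $T$ are given
by
\[
a_j=\begin{cases}
1,&\text{if }\pi_j=\zero_i,\\
c_i^{j-1},&\text{if }\pi_j=\dec_i,\\
c_i^j-c_i^k,&\text{if }\pi_j=\inc_i\text{ and $k>j$ is least with }\pi_k=\zero_i.
\end{cases}
\]
\end{defi}

\begin{exa}
The valid word $\inc_1\inc_1\dec_1\dec_1\zero_1\zero_2$ has margins $1,2,2,1,1,1$.
Deleting one decrement gives an invalid word, with margins $0,1,2,1,1$.
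\end{exa}

\begin{lem}
\label{lem:margins}
If a closed word is valid, then all its margins are positive. Otherwise, at least
one of them is zero.
\end{lem}
\begin{proof}
In a valid word the counters are never negative. A decrement is then preceded by a
positive value, an increment is followed by one, and $c_i^k=0$ at each $\zero_i$.
This gives the first statement.

For the second, let $k$ be the first position at which validity fails. Both
counters are non-negative before position $k$. If $\pi_k=\dec_i$, then
$a_k=c_i^{k-1}=0$. If $\pi_k=\zero_i$, then $h=c_i^k\ge1$. Let $k'$ be the last
position before $k$ which carries $\zero_i$, or $0$ if there is none, so that
$c_i^{k'}=0$. The counter moves in unit steps, and hence there is a position $j$
with $k'<j<k$, $\pi_j=\inc_i$ and $c_i^j=h$. For this position, $a_j=h-h=0$.
\end{proof}

Next we give each instruction a sign. Let $\Sigma=I\times\{+1,-1\}$, and write
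words in $\Sigma^T$ as pairs $(\pi,e)$ with $\pi\in I^T$ and $e\in\{+1,-1\}^T$. A
\emph{probabilistic automaton} over $\Sigma$ has finitely many states, an initial
state, a rational stochastic matrix for each letter, and a rational acceptance
probability for each state.

\begin{lem}
\label{lem:automaton}
There is a probabilistic automaton over $\Sigma$ whose acceptance probability
$u(w)$ satisfies $0<u(w)<1$ for all $w\in\Sigma^*$, and such that for every closed
word $\pi$ of length $T$ and every $e\in\{+1,-1\}^T$,
\begin{equation}
\label{eq:u}
u(\pi,e)=\frac12+\frac1{2\cdot4^T}\sum_{j\,:\,e_j=+1}a_j .
\end{equation}
\end{lem}
\begin{proof}
Consider the row vector of integer registers $(1,c_1,c_2,n_1,n_2,r_1,r_2,z)$,
initially $(1,0,\ldots,0)$. Put $b=1$ for a letter with sign $+1$, and $b=0$ for a
letter with sign $-1$. A letter performs the following simultaneous assignments,
and leaves the other registers unchanged:
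\[
\begin{array}{llll}
\inc_i: & c_i\gets c_i+1,\quad & n_i\gets n_i+b,\quad & r_i\gets r_i-n_i;\\
\dec_i: & c_i\gets c_i-1, & r_i\gets r_i+n_i, & z\gets z+b\,c_i;\\
\zero_i:& n_i\gets0, & r_i\gets0, & z\gets z+r_i+b.
\end{array}
\]
Call an earlier position $j$ \emph{open} for counter $i$ if $\pi_j=\inc_i$,
$e_j=+1$, and no $\zero_i$ has been read since. By induction, $c_i$ holds the
current value of counter $i$, $n_i$ is the number of open positions, and $r_i$ is
the sum of $c_i^j-c_i$ over the open positions $j$. Reading $\zero_i$ therefore
adds the margins of all open positions to $z$, whereas the margins of decrements
and zero tests with sign $+1$ are added as soon as they are read. At the end of a
closed word no position is open, and so $z=\sum_{j:e_j=+1}a_j$.

Since the first register is constantly $1$, each letter $\sigma$ acts by right
multiplication with an integer matrix $N_\sigma$. By inspection, the absolute
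values in each row of $N_\sigma$ sum to at most $3$. The automaton has a state
$(k,s)$ for each register $k$ and sign $s$, together with a sink. It starts in the
first register with sign $+1$. On reading $\sigma$ in state $(k,s)$, it moves to
$(l,s\cdot\operatorname{sgn}N_\sigma(k,l))$ with probability $|N_\sigma(k,l)|/4$,
and to the sink with the remaining probability. After a word of length $T$, the
probability of $(k,+1)$ minus that of $(k,-1)$ is $4^{-T}$ times the value of
register $k$. Let the automaton accept with probability $1$ in $(z,+1)$, with
probability $0$ in $(z,-1)$, and with probability $1/2$ in every other state. This
gives (\ref{eq:u}). Finally, the empty word is accepted with probability $1/2$,
and any other word leads to the sink with positive probability, so $0<u(w)<1$.
\end{proof}

We now apply to $u$ the function
\[
\phi(x)=\frac1{2+x(1-x)}=\frac13\Bigl(\frac1{1+x}+\frac1{2-x}\Bigr),
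\]
which is smooth on $(-1,2)$, and sum over all choices of signs.

\begin{lem}
\label{lem:difference}
For a closed word $\pi$ of length $T$, let
\[
\Delta(\pi)=\sum_{e\in\{+1,-1\}^T}e_1\cdots e_T\;\phi(u(\pi,e)).
\]
Then $\Delta(\pi)>0$ if $\pi$ is valid, and $\Delta(\pi)=0$ otherwise.
\end{lem}
\begin{proof}
If $\pi$ is not valid, then $a_j=0$ for some $j$, by Lemma~\ref{lem:margins}.
Changing $e_j$ preserves $u(\pi,e)$ and reverses the sign of the summand, so the
terms cancel in pairs.

If $\pi$ is valid, then the numbers $h_j=a_j/(2\cdot4^T)$ are positive, and
$\frac12+\sum_jh_j<1$ by Lemma~\ref{lem:automaton}. By (\ref{eq:u}), $\Delta(\pi)$
is the iterated forward difference of $\phi$ at $1/2$ with steps $h_1,\ldots,h_T$.
Hence
\[
\Delta(\pi)=\int_0^{h_1}\!\!\cdots\int_0^{h_T}
\phi^{(T)}\bigl(\tfrac12+y_1+\cdots+y_T\bigr)\,dy_T\cdots dy_1 .
\]
For $1/2<x<1$ we have $0<2-x<1+x$, and therefore
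\[
\phi^{(T)}(x)=\frac{T!}{3}\Bigl(\frac1{(2-x)^{T+1}}+\frac{(-1)^T}{(1+x)^{T+1}}\Bigr)>0 .
\]
The integral is thus positive.
\end{proof}

It remains to realise the signed sums $\Delta(\pi)$ inside a second moment, to
which every outcome contributes non-negatively. The identity
$x(1-x)\phi(x)=1-2\phi(x)$ supplies the missing sign.

\begin{prop}
\label{prop:words}
Let $m$ be a rational number with $1<m\le9/8$. There is a generator, with measure
$q$, such that from any two-counter machine $M$ one can compute a generator over
the same alphabet whose measure $p$ has the following properties:
\begin{enumerate}
\item $p\sim q$ and $dp/dq\le2$,
\item $\m(p,q)=m$ if $M$ does not halt,
\item $\m(p,q)>m$ if $M$ halts.
\end{enumerate}
\end{prop}
\begin{proof}
We first define distributions $q_0$ and $p_0$ on words $w\in\Sigma^*$ followed by
a final symbol $(\gamma,\sigma,f,b)\in\{+1,-1\}^2\times\{0,1\}^2$. Letters of
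$\Sigma$ are regarded as unary symbols, and final symbols as nullary ones.

Under $q_0$, at each step the word ends with probability $1/2$, and is otherwise
extended by a uniformly random letter. Thus $w$ has probability
$\frac12\cdot24^{-|w|}$. Given $w$, and with $u=u(w)$, the final symbol is drawn as
follows:
\begin{itemize}
\item $\gamma$ and $\sigma$ are independent fair signs;
\item if $\sigma=+1$ then $f=1$, and if $\sigma=-1$ then $f=1$ with probability
$u(1-u)/2$;
\item independently of these, $b=1$ with probability $(1+u)/3$.
\end{itemize}
For $w=(\pi,e)$ of length $T$, put $s(w,\gamma)=e_1\cdots e_T$ if $\pi\in R_M$, and
$s(w,\gamma)=\gamma$ otherwise. Call $(w,\gamma,\sigma,f)$ \emph{active} if $f=1$
and $\sigma=s(w,\gamma)$. The distribution $p_0$ is defined like $q_0$, except that
in the active case $b=1$ with probability $(2+u)/3$.

Both distributions are produced by generators. While it emits $w$, a generator runs
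three independent copies of the automaton of Lemma~\ref{lem:automaton} in its
state. When $w$ ends, it draws their acceptance bits $A_1,A_2,A_3$. Given $w$,
these bits are independent and each has mean $u(w)$. If $\sigma=-1$, it sets $f=1$
with probability $A_1(1-A_2)/2$. It sets $b=1$ with probability $(1+A_3)/3$, or,
in the active case of $p_0$, with probability $(2+A_3)/3$. The generator for $p_0$
also stores the state of a deterministic automaton for $R_M$ and the product of the
signs read so far. The generator for $q_0$ does not depend on $M$.

The tuple $(w,\gamma,\sigma,f)$ has the same distribution under $p_0$ and $q_0$.
The likelihood ratio is $1$ in the inactive case, and is $(2+u)/(1+u)$ or
$(1-u)/(2-u)$ in the active case. All these values lie in $(0,2]$. In the active
case, the conditional variance of the likelihood ratio under $q_0$ is
\[
\frac{(1/3)^2}{\frac{1+u}3\cdot\frac{2-u}3}=\phi(u).
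\]
Given $(w,\gamma)$, the active case has probability $1/2$ if $s(w,\gamma)=+1$, and
probability $u(1-u)/4$ if $s(w,\gamma)=-1$. The conditional contribution to
$\m(p_0,q_0)-1$ is accordingly $\phi(u)/2$ or $1/4-\phi(u)/2$. In both cases it
equals
\[
\frac18+\frac{s(w,\gamma)}2\Bigl(\phi(u)-\frac14\Bigr).
\]
We now take expectations; the sums converge absolutely because this expression is
bounded. For $\pi\notin R_M$, the second term vanishes on averaging over $\gamma$.
For $\pi\in R_M$ we have $T\ge2$ and so $\sum_e e_1\cdots e_T=0$. We are left with
\begin{equation}
\label{eq:m0}
\m(p_0,q_0)-1=\frac18+\frac14\sum_{\pi\in R_M}24^{-|\pi|}\,\Delta(\pi).
\end{equation}
By Lemma~\ref{lem:difference}, the sum is zero if $M$ does not halt, and is
positive if it does.

Finally, let $\theta=8(m-1)$, a rational number in $(0,1]$, and let $\delta$ be the
point mass at a new nullary symbol. Put $p=\theta p_0+(1-\theta)\delta$ and
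$q=\theta q_0+(1-\theta)\delta$. These measures are produced by generators, their
likelihood ratio lies in $(0,2]$, and $\m(p,q)-1=\theta(\m(p_0,q_0)-1)$. The
statement follows from (\ref{eq:m0}).
\end{proof}

\section{Amplification by Planted Subtrees}
\label{sec:plant}

We now describe an operation on pairs of measures which responds discontinuously to
their second moment. Nothing in this section depends on counter machines.

\subsection{Planting}

Fix integers $G\ge1$ and $D\ge2$, and let
$V=(\{1,\ldots,G\}\times\{1,\ldots,D\})^*$. We view $V$ as a tree in which the
children of each node form $G$ groups of $D$ children each. A random \emph{planted
subtree} $\Pi\subseteq V$ is obtained by starting from the root and choosing, at
each node of $\Pi$, one child from each group, uniformly and independently.

\begin{defi}[Planting]
For probability measures $p$ and $q$ on $\Tr(\Lambda)$, we write
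$\Plant_{G,D}(p,q)$ for the following pair $(P,Q)$ of measures on families
$(x_v)_{v\in V}$ of trees. Under $Q$, the $x_v$ are independent with distribution
$q$. Under $P$, given $\Pi$, they are independent, with distribution $p$ for
$v\in\Pi$ and distribution $q$ for $v\notin\Pi$. The subtree $\Pi$ is not observed.
\end{defi}

A family consists of its member $x$ at the root and of $GD$ subfamilies $t_{g,i}$.
In these coordinates,
\begin{equation}
\label{eq:self}
Q=q\otimes(Q^{\otimes D})^{\otimes G},\qquad
P=p\otimes\Bigl(\frac1D\sum_{i=1}^D
Q^{\otimes(i-1)}\otimes P\otimes Q^{\otimes(D-i)}\Bigr)^{\otimes G}.
\end{equation}

\begin{rem}
\label{rem:generators}
Using a new symbol $\star$ of arity $1+GD$, we identify a family with the tree
$\star(x,t_{1,1},\ldots,t_{G,D})$, and likewise for its subfamilies. If $p$ and $q$
are given by generators, then so are $P$ and $Q$: equations (\ref{eq:self})
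describe the transitions of two additional states. The generator for $Q$ depends
only on $G$, $D$ and the generator for $q$.
\end{rem}

Let $\G_n$ be the $\sigma$-algebra generated by the $x_v$ with $|v|<n$. These
$\sigma$-algebras form a generating filtration. All expectations below are taken
under $Q$.

\begin{lem}
\label{lem:recursion}
Suppose that $p$ has a density $X$ with respect to $q$, and that $\m(p,q)<\infty$.
Then $P$ has a density $L_n$ with respect to $Q$ on $\G_n$, given by $L_0=1$ and
\begin{equation}
\label{eq:L}
L_{n+1}=X(x)\prod_{g=1}^GS_{n,g},\qquad\text{where}\qquad
S_{n,g}=\frac1D\sum_{i=1}^DL_n(t_{g,i}).
\end{equation}
The variances $v_n=\E(L_n-1)^2$ satisfy $v_0=0$ and
\begin{equation}
\label{eq:v}
1+v_{n+1}=\m(p,q)\Bigl(1+\frac{v_n}D\Bigr)^G .
\end{equation}
\end{lem}
\begin{proof}
Equation (\ref{eq:L}) follows from (\ref{eq:self}) by induction on $n$. Under $Q$,
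the variables $X(x)$ and $L_n(t_{g,i})$ are independent, and the latter are
distributed like $L_n$, which has mean $1$. Hence $\E S_{n,g}^2=1+v_n/D$, and
(\ref{eq:v}) follows.
\end{proof}

An upper bound which is preserved by (\ref{eq:v}) keeps the two measures close.

\begin{lem}
\label{lem:close}
Suppose that $p\sim q$, and that $\bar v\ge0$ satisfies
\[
\m(p,q)\Bigl(1+\frac{\bar v}D\Bigr)^G\le1+\bar v
\qquad\text{and}\qquad G\,\bar v^{\,D-1}<1 .
\]
Then $P\sim Q$ and $\m(P,Q)\le1+\bar v$.
\end{lem}
\begin{proof}
The right-hand side of (\ref{eq:v}) increases with $v_n$, so $v_n\le\bar v$ for all
$n$, by induction. By (\ref{f4}) of Remark~\ref{rem:facts}, $P$ has the density
$L=\lim_nL_n$, and $\E(L-1)^2\le\bar v$.

Let $r=Q(L=0)$. Then $r\le\E(L-1)^2\le\bar v$. Passing to the limit in (\ref{eq:L}),
and using that $X>0$ almost surely, we see that $L$ vanishes only if it vanishes on
all $D$ subfamilies of some group. Hence $r\le Gr^D\le G\bar v^{\,D-1}r$, which
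forces $r=0$. Thus also $Q\ll P$.
\end{proof}

\subsection{A Tangency}

We now take $G\ge2$ and $D=G+1$, and define the rational numbers
\begin{equation}
\label{eq:critical}
v_*=\frac1{G-1},\qquad m_*=\frac{1+v_*}{(1+v_*/D)^G}.
\end{equation}

\begin{lem}
\label{lem:tangent}
For all $v\ge0$ we have $m_*(1+v/D)^G\ge1+v$, with equality exactly when $v=v_*$.
Moreover, $1<m_*\le1+v_*$.
\end{lem}
\begin{proof}
The function $v\mapsto m_*(1+v/D)^G$ is strictly convex. Its value at $v_*$ is
$1+v_*$, and its derivative there is
\[
\frac{G(1+v_*)}{D+v_*}=\frac{G^2/(G-1)}{G^2/(G-1)}=1 .
\]
The line $1+v$ is therefore its tangent at $v_*$, which proves the first statement.
Taking $v=0$ gives $m_*>1$, and $m_*\le1+v_*$ holds by definition.
\end{proof}

\begin{exa}
For $G=2$ we have $v_*=1$ and $m_*=9/8$. If $\m(p,q)=9/8$, then (\ref{eq:v}) reads
$v_{n+1}=v_n+(v_n-1)^2/8$, and the variances increase to $1$. For any larger value
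of $\m(p,q)$ they tend to infinity.
\end{exa}

The variances could in principle diverge on account of very rare events, with
little effect on the distance. The next result excludes this when $G$ is large. Its
conclusion does not depend on the amount by which $\m(p,q)$ exceeds $m_*$.

\begin{prop}
\label{prop:escape}
Let $G\ge10^{27}$ and $D=G+1$. Suppose that $p\ll q$, that $dp/dq\le2$, and that
$\m(p,q)>m_*$. Then $(P,Q)=\Plant_{G,D}(p,q)$ satisfies $\rho(P,Q)\le1/2$.
\end{prop}
\begin{proof}
Let $K=8e^{55}$, and note that $D\ge16K$. By (\ref{eq:v}) and
Lemma~\ref{lem:tangent},
\[
1+v_{j+1}\ge\frac{\m(p,q)}{m_*}\,(1+v_j)\qquad\text{for all }j .
\]
The sequence $(v_j)$ is thus unbounded. Let $n$ be the least index with $v_n\ge9$.

\emph{Bounding the fourth moments.} Put $w_j=\E L_j^4$, so that $w_j\ge1$. Since
$|L_j-1|\le\max(1,L_j)$, we have
\begin{equation}
\label{eq:central}
\E|L_j-1|^k\le1+w_j\le2w_j\qquad\text{for }k=3,4,
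\end{equation}
and also $v_j^2\le\E(L_j-1)^4\le2w_j$. We claim that $w_j\le K$ for all $j\le n$.
This is clear for $j=0$. Suppose that it holds for some $j<n$, and write
$S=S_{j,1}$. As $S-1$ is the average of $D$ independent copies of $L_j-1$,
\begin{align*}
\E S^4&=1+6\,\E(S-1)^2+4\,\E(S-1)^3+\E(S-1)^4\\
&=1+\frac{6v_j}{D}+\frac{4\,\E(L_j-1)^3}{D^2}
 +\frac{\E(L_j-1)^4+3(D-1)v_j^2}{D^3}\\
&\le1+\frac{6v_j}{D}+\frac{16w_j}{D^2}\;\le\;1+\frac{55}{D}.
\end{align*}
The last step uses $v_j<9$ and $16w_j\le16K\le D$. From $X\le2$ and $\E X=1$ we get
$\E X^4\le8$. Independence in (\ref{eq:L}) now gives
$w_{j+1}\le8(1+55/D)^G\le8e^{55}=K$, which proves the claim.

\emph{Bounding the affinity.} The fourth derivative of the square root is negative,
so Taylor's theorem gives
\[
\sqrt{1+y}\le1+\frac y2-\frac{y^2}8+\frac{y^3}{16}\qquad\text{for all }y\ge-1 .
\]
We apply this to $y=S_{n,1}-1$. Using $v_n\ge9$, (\ref{eq:central}) and $w_n\le K$,
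we obtain
\[
\E\sqrt{S_{n,1}}\le1-\frac{v_n}{8D}+\frac{\E(L_n-1)^3}{16D^2}
\le1-\frac9{8D}+\frac{K}{8D^2}\le1-\frac1D .
\]
Finally, $\E\sqrt X\le1$. By (\ref{f3}) of Remark~\ref{rem:facts} and (\ref{eq:L}),
\[
\rho(P,Q)\le\E\sqrt{L_{n+1}}\le\Bigl(1-\frac1D\Bigr)^G
=\Bigl(1+\frac1G\Bigr)^{-G}\le\frac12 .\qedhere
\]
\end{proof}

\subsection{From a Gap to Singularity}

For $G=1$ and $D=2$, the planted subtree is a random path in the binary tree. This
case has a wide margin between the two behaviours that we need.

\begin{prop}
\label{prop:path}
Let $(P,Q)=\Plant_{1,2}(p,q)$.
\begin{enumerate}
\item\label{p1} If $p\sim q$ and $\m(p,q)\le1+\eta$ with $0\le\eta<1/3$, then
$P\sim Q$ and $\m(P,Q)\le1+3\eta$.
\item\label{p2} If $\rho(p,q)\le1/2$, then $P\perp Q$.
\end{enumerate}
\end{prop}
\begin{proof}
For (\ref{p1}), we have $(1+\eta)(1+3\eta/2)\le1+3\eta$ and $3\eta<1$, so
Lemma~\ref{lem:close} applies with $\bar v=3\eta$.

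For (\ref{p2}), no absolute continuity is needed. By (\ref{eq:self}), the
multiplicativity of $\rho$, and the inequality
$\sqrt{(a+b)/2}\le(\sqrt a+\sqrt b)/\sqrt2$ applied to densities,
\begin{align*}
\rho(P,Q)&=\rho(p,q)\;\rho\bigl(\tfrac12(P\otimes Q+Q\otimes P),\,Q\otimes Q\bigr)\\
&\le\rho(p,q)\;\frac{\rho(P\otimes Q,Q\otimes Q)+\rho(Q\otimes P,Q\otimes Q)}{\sqrt2}
\;=\;\sqrt2\,\rho(p,q)\,\rho(P,Q).
\end{align*}
Since $\sqrt2\,\rho(p,q)<1$, we must have $\rho(P,Q)=0$.
\end{proof}

\section{Uncomputability of the Distance}
\label{sec:main}

We can now combine the encoding with the two planting steps.

\begin{thm}
\label{thm:main}
For every rational $\varepsilon$ with $0<\varepsilon<1$, there are a binary hidden
Markov tree $\B$ and an algorithm which maps each two-counter machine $M$ to a
binary hidden Markov tree $\A_M$, such that:
\begin{enumerate}
\item if $M$ does not halt, then $\mu_{\A_M}\sim\mu_\B$,
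$\m(\mu_{\A_M},\mu_\B)\le1+\varepsilon^2$ and $\dist(\A_M,\B)\le\varepsilon$;
\item if $M$ halts, then $\mu_{\A_M}\perp\mu_\B$ and $\dist(\A_M,\B)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose an integer $G\ge10^{27}$ with $3/(G-1)\le\varepsilon^2$. Let $D=G+1$, and let
$v_*$ and $m_*$ be as in (\ref{eq:critical}). By Lemma~\ref{lem:tangent},
$1<m_*\le9/8$. Let $(p,q)$ be the pair given by Proposition~\ref{prop:words} for
$m=m_*$ and the machine $M$, and put
\[
(P_1,Q_1)=\Plant_{G,D}(p,q),\qquad(P_2,Q_2)=\Plant_{1,2}(P_1,Q_1).
\]
By Remark~\ref{rem:generators}, $P_2$ and $Q_2$ are the measures of generators. The
first generator is computable from $M$, while the second generator and the alphabet
do not depend on $M$. Let $\A_M$ and $\B$ be the binary hidden Markov trees obtained
from them by Lemma~\ref{lem:binary}. It suffices to prove the two statements for
$P_2$ and $Q_2$.

Suppose that $M$ does not halt. Then $p\sim q$ and $\m(p,q)=m_*$. The value
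$\bar v=v_*$ satisfies the first condition of Lemma~\ref{lem:close} with equality,
and it satisfies the second because $G(G-1)^{-G}<1$. Hence $P_1\sim Q_1$ and
$\m(P_1,Q_1)\le1+v_*$. By (\ref{p1}) of Proposition~\ref{prop:path}, $P_2\sim Q_2$
and $\m(P_2,Q_2)\le1+3v_*\le1+\varepsilon^2$. The bound on the distance follows from
(\ref{f1}) of Remark~\ref{rem:facts}.

Suppose that $M$ halts. Then $dp/dq\le2$ and $\m(p,q)>m_*$, so
Proposition~\ref{prop:escape} gives $\rho(P_1,Q_1)\le1/2$. By (\ref{p2}) of
Proposition~\ref{prop:path}, $P_2\perp Q_2$, and thus $\dist(P_2,Q_2)=1$.
\end{proof}

Both positive results of \cite{CK14} therefore fail on trees, even when one of the
two models is fixed.

\begin{cor}
\label{cor:approx}
For every $\delta<1/2$ there is a binary hidden Markov tree $\B$ such that no
algorithm, given a binary hidden Markov tree $\A$, computes $\dist(\A,\B)$ to within
an additive error of $\delta$.
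\end{cor}
\begin{proof}
Take $\varepsilon<1-2\delta$ in Theorem~\ref{thm:main}. An approximation of
$\dist(\A_M,\B)$ is at most $\varepsilon+\delta$ if $M$ does not halt, and at least
$1-\delta>\varepsilon+\delta$ if it does. It would therefore decide halting.
\end{proof}

The bound on $\delta$ is optimal, since the constant answer $1/2$ has error at most
$1/2$.

\begin{cor}
There is a binary hidden Markov tree $\B$ for which each of the properties
$\mu_\A\perp\mu_\B$, $\mu_\A\ll\mu_\B$, $\mu_\B\ll\mu_\A$ and $\mu_\A\sim\mu_\B$ of a
binary hidden Markov tree $\A$ is undecidable. This remains so under the promise
that the two measures are either equivalent or mutually singular.
\end{cor}
\begin{proof}
Each of these properties separates the two cases of Theorem~\ref{thm:main}.
\end{proof}

The theorem also limits what can be learnt by observing finite parts of a tree.

\begin{cor}
There are a binary hidden Markov tree $\B$ and no computable function $n(\A)$ such
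that $\dist(\A,\B)=1$ implies $\dist_{n(\A)}(\A,\B)\ge1/2$.
\end{cor}
\begin{proof}
Take $\varepsilon<1/2$ in Theorem~\ref{thm:main}. With such a function, $M$ would
halt if and only if the computable rational number $\dist_{n(\A_M)}(\A_M,\B)$ were at
least $1/2$.
\end{proof}

\begin{rem}
Let $\mathcal L$ be any logic whose formulas define measurable sets of trees, and
which can express every event in $\bigcup_n\F_n$. Monadic second-order logic and the
modal $\mu$-calculus with a modality for each child are examples. By (\ref{f5}) of
Remark~\ref{rem:facts}, the logical distance
$\sup_{\psi\in\mathcal L}|\mu_\A(\psi)-\mu_\B(\psi)|$ equals $\dist(\A,\B)$, so
Corollary~\ref{cor:approx} applies to it. Theorem~\ref{thm:main} also covers the
Kullback--Leibler divergence of $\mu_{\A_M}$ from $\mu_\B$. By Jensen's inequality
this is at most $\log(1+\varepsilon^2)$ in the first case, and it is infinite in the
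second.
\end{rem}

\begin{rem}
Infinite trees are needed for the result. Suppose that $\B$ generates a finite tree
almost surely, and let $H_n\in\F_n$ be the set of trees with no node of depth $n$.
Every subset of $H_n$ belongs to $\F_n$, so for every event $E$,
\[
\mu_\B(E)-\mu_\A(E)\le\mu_\B(E\cap H_n)-\mu_\A(E\cap H_n)+1-\mu_\B(H_n)
\le\dist_n(\A,\B)+1-\mu_\B(H_n).
\]
The computable quantity $1-\mu_\B(H_n)$ tends to $0$, and hence $\dist(\A,\B)$ can be
approximated to any precision. Branching is needed as well, by \cite{CK14}.
\end{rem}

\section{Conclusions and Future Work}
\label{sec:concl}

We showed that the total variation distance between finite-state models of random
infinite trees admits no non-trivial algorithmic approximation, and that it is
undecidable whether two such models are equivalent as measures or mutually singular.
The source of the difficulty is a discontinuity. The second-moment recursion of a
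planted subtree can be placed exactly at a tangency, where an excess of unknown size
is enough to change the distance from almost $0$ to $1$.

Our fixed model $\B$ is very large, and we made no attempt to optimise the constants.
It would be interesting to know how simple $\B$ can be. In particular, we do not know
whether the distance to the uniform coin-flipping measure is computable, since the
proof of Proposition~\ref{prop:words} uses hidden states in $q$. Other natural
questions concern models which generate trees of polynomial growth, and the exact
place of mutual singularity in the arithmetical hierarchy. It lies in $\Pi^0_2$ by
(\ref{f5}) of Remark~\ref{rem:facts}, and it is $\Sigma^0_1$-hard by
Theorem~\ref{thm:main}.

\begin{thebibliography}{ACHZ08}

\bibitem[ACHZ08]{ACHZ08}
E.~Arias-Castro, E.~J. Cand\`es, H.~Helgason, and O.~Zeitouni.
Searching for a trail of evidence in a maze.
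\emph{Annals of Statistics}, 36(4):1726--1757, 2008.

\bibitem[BPS18]{BPS18}
A.~Boiret, R.~Pi\'orkowski, and J.~Schmude.
Reducing transducer equivalence to register automata problems solved by ``Hilbert
method''. In \emph{Proceedings of FSTTCS}, 2018.

\bibitem[CDK12]{CDK12}
T.~Chen, K.~Dr\"ager, and S.~Kiefer.
Model checking stochastic branching processes. In \emph{Proceedings of MFCS}, 2012.

\bibitem[CK14]{CK14}
T.~Chen and S.~Kiefer.
On the total variation distance of labelled Markov chains.
In \emph{Proceedings of CSL-LICS}, 2014.

\bibitem[CL89]{CL89}
A.~Condon and R.~J. Lipton.
On the complexity of space bounded interactive proofs.
In \emph{Proceedings of FOCS}, 1989.

\bibitem[CMR07]{CMR07}
C.~Cortes, M.~Mohri, and A.~Rastogi.
$L_p$ distance and equivalence of probabilistic automata.
\emph{International Journal of Foundations of Computer Science}, 18(4):761--779, 2007.

\bibitem[CNB98]{CNB98}
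M.~S. Crouse, R.~D. Nowak, and R.~G. Baraniuk.
Wavelet-based statistical signal processing using hidden Markov models.
\emph{IEEE Transactions on Signal Processing}, 46(4):886--902, 1998.

\bibitem[Do03]{Do03}
M.~N. Do.
Fast approximation of Kullback--Leibler distance for dependence trees and hidden
Markov models. \emph{IEEE Signal Processing Letters}, 10(4):115--118, 2003.

\bibitem[EKPS00]{EKPS00}
W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman.
Broadcasting on trees and the Ising model.
\emph{Annals of Applied Probability}, 10(2):410--433, 2000.

\bibitem[Kak48]{Kak48}
S.~Kakutani.
On equivalence of infinite product measures.
\emph{Annals of Mathematics}, 49(1):214--224, 1948.

\bibitem[Kie18]{Kie18}
S.~Kiefer.
On computing the total variation distance of hidden Markov models.
In \emph{Proceedings of ICALP}, 2018.

\bibitem[KP76]{KP76}
J.-P. Kahane and J.~Peyri\`ere.
Sur certaines martingales de Benoit Mandelbrot.
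\emph{Advances in Mathematics}, 22(2):131--145, 1976.

\bibitem[LP02]{LP02}
R.~B. Lyngs{\o} and C.~N.~S. Pedersen.
The consensus string problem and the complexity of comparing hidden Markov models.
\emph{Journal of Computer and System Sciences}, 65(3):545--569, 2002.

\bibitem[MHC03]{MHC03}
O.~Madani, S.~Hanks, and A.~Condon.
On the undecidability of probabilistic planning and related stochastic optimization
problems. \emph{Artificial Intelligence}, 147(1--2):5--34, 2003.

\bibitem[Min67]{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[NPS23]{NPS23}
D.~Niwi\'nski, P.~Parys, and M.~Skrzypczak.
The probabilistic Rabin tree theorem. In \emph{Proceedings of LICS}, 2023.

\bibitem[Sei90]{Sei90}
H.~Seidl.
Deciding equivalence of finite tree automata.
\emph{SIAM Journal on Computing}, 19(3):424--437, 1990.

\bibitem[Sly11]{Sly11}
A.~Sly.
Reconstruction for the Potts model.
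\emph{Annals of Probability}, 39(4):1365--1406, 2011.

\bibitem[Tur69]{Tur69}
P.~Turakainen.
Generalized automata and stochastic languages.
\emph{Proceedings of the American Mathematical Society}, 21(2):303--309, 1969.

\bibitem[XS26]{XS26}
M.~Xiao and Y.~Sun.
Tree equivalence of higher-order recursion schemes is undecidable.
arXiv:2610.39678, 2026.

\end{thebibliography}

\end{document}
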